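\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title{\Large\bf A Central Limit Theorem for the Independence Number\\ of a Random Chord Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest number of pairwise noncrossing chords in a uniformly random chord diagram with $n$ chords. Acan asked whether this number, divided by $\sqrt n$, converges to a constant. We show that it does, and we determine the limit law. After subtraction of the leading term the fluctuations are Gaussian, of order $n^{1/4}$, and asymptotically independent of the Tracy--Widom fluctuations of the largest crossing. The proof approximates a Poissonized form of the problem by a sum of independent random variables, and is completed by de-Poissonization.
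\end{abstract}

\section{Introduction}

We begin with two statistics of random matchings whose limit laws are known. A chord diagram of size $n$ is a perfect matching of $\{1,\dots,2n\}$, or equivalently an involution without fixed points. Two chords $(a,b)$ and $(a',b')$, with $a<b$, $a'<b'$ and $a<a'$, are said to cross if $a<a'<b<b'$, and to be nested if $a<a'<b'<b$. Choose the diagram uniformly at random, and let $\omega_n$ be the largest number of pairwise crossing chords. Chen, Deng, Du, Stanley and Yan \cite{CDDSY} proved that $\omega_n$ has the same law as the largest number of pairwise nested chords. The latter is half the length of the longest decreasing subsequence of the involution. The work of Baik and Rains \cite{BR} therefore gives (see \cite[Remark 5.6]{CDDSY})
\begin{equation}\label{TW}
\lim_{n\to\infty}\PP\Big(\frac{2(\omega_n-\sqrt{2n})}{(2n)^{1/6}}\le y\Big)=F_1(y),
\end{equation}
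where $F_1$ is the GOE Tracy--Widom distribution function.

Joining two chords by an edge when they cross produces a random circle graph, with clique number $\omega_n$. Our subject is the independence number $\alpha_n$ of this graph, that is, the largest number of chords no two of which cross. Nested chords do not cross, so $\alpha_n\ge(1-o(1))\sqrt{2n}$ with high probability, and a first moment count gives $\alpha_n\le(e+o(1))\sqrt{2n}$. Acan \cite[Section 7, Question 1]{Ac} asked whether $\alpha_n/\sqrt n$ converges in probability to a constant. The recent paper of Dudek, Grytczuk, Przyby{\l}o and Ruci\'nski \cite[Theorem 1]{DGPR} lists what is known about the largest submatchings with prescribed patterns. For $\alpha_n$ it gives the order of magnitude $\Theta(\sqrt n)$.

The convergence asked for by Acan follows from superadditivity once the model is Poissonized, as in Hammersley's treatment of increasing subsequences \cite{Ha}. Most of this paper concerns the fluctuations, which are harder. A noncrossing family has the shape of a tree and not of a chain, and we know of no exact formula for the law of $\alpha_n$. The martingale method of Kesten and Lee \cite{KL} would require the effect of a local change to be determined locally. That is not known here, since adding one short chord may rearrange an optimal family on all scales. The same feature is familiar from models of random RNA folding, of which our problem is a dilute zero temperature version. There it is measured by the pinching energy, the loss incurred by forbidding pairings between an interval and its complement. The growth of this energy has been studied by numerical and heuristic methods \cite{BH,HT}.

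We will show that the mean pinching energy at length $t$ is $o(\sqrt t)$, and that the fluctuations of $\alpha_n$ are produced by short chords alone. The outcome is the following limit theorem.

\begin{thm}\label{main}
There are constants $\beta$ and $\sigma>0$, with
$$
1<\beta\le2.63,\qquad \frac1{6\beta}\le\sigma^2\le\beta,
$$
such that for all real $x,y$
\begin{equation}\label{joint}
\lim_{n\to\infty}\PP\Big(\frac{\alpha_n-\beta\sqrt{2n}}{\sigma(2n)^{1/4}}\le x,\
\frac{2(\omega_n-\sqrt{2n})}{(2n)^{1/6}}\le y\Big)=\Phi(x)F_1(y),
\end{equation}
where $\Phi$ is the standard normal distribution function. All moments of the first variable converge to the Gaussian moments. In particular $\alpha_n/\sqrt n\to\beta\sqrt2$ in probability, and
$$
\E\alpha_n=\beta\sqrt{2n}+o(n^{1/4}),\qquad \Var\alpha_n\sim\sigma^2\sqrt{2n}.
$$
\end{thm}

The proof does not give the values of $\beta$ and $\sigma$, or a rate of convergence.

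\section{Poissonized Chord Diagrams}

\subsection{Strategy}

We replace the diagram by a Poisson process of chords on an interval of length $t=\sqrt{2n}$. This model has a useful symmetry. If a subinterval is removed and the gap is closed, what remains is a smaller copy of the model. Our first step is to show that the mean of the optimum is $\beta t-O(\sqrt t)$. The passage from concentration to a bound on the mean follows the idea of Alexander \cite{Al}.

Next we place the interval inside a much longer one, and average the optimum for the longer interval over the additional chords. This gives an upper bound for the original optimum, whose mean is too large by $O(\sqrt t)$ and which is nearly a sum of independent terms. We must show that the two quantities differ by a constant, up to $o(\sqrt t)$. If they responded differently to local changes, then a perturbation of the law of the chords of size $t^{-1/2}$ would violate the upper bound. Comparing such a perturbation with a boundary term of order $\sqrt t$ is the idea of Aizenman and Wehr \cite{AW}. The perturbation that we use thins out bundles of nested chords, and so measures pinching energies.

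Throughout, $C$ denotes an absolute constant whose value may change from line to line. Dependence on a parameter is shown by a subscript.

\subsection{The growth constant}

Let $\eta$ be a Poisson process of unit intensity on $\{(a,b)\in\mathbb R^2:a<b\}$. Its points are called chords. Let $A$ be a finite union of bounded intervals, of total length $|A|$. A chord is \emph{inside} $A$ if both its ends lie in $A$. We write $f(A)$ for the largest size of a noncrossing set of chords of $\eta$ inside $A$, and put
$$
\bar f(A)=f(A)-\E f(A),\qquad \mu(t)=\E f((0,t]).
$$
Sliding the components of $A$ together preserves both crossings and Lebesgue measure. Hence
\begin{equation}\label{slide}
f(A)\text{ has the same law as }f((0,|A|]).
\end{equation}
If $J$ is an interval disjoint from $A$, no chord inside $J$ crosses a chord inside $A$. Thus
\begin{equation}\label{super}
f(A\cup J)\ge f(A)+f(J).
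\end{equation}
Adding a chord raises $f(A)$ by $0$ or $1$. A chord of $\eta$ is \emph{pivotal} for $A$ if its removal lowers $f(A)$. The pivotal chords belong to every optimal set, and so do not cross each other.

We use the Mecke formula and two standard variance bounds \cite[Chapters 4 and 18]{LP}. For a square integrable function $F$ of a Poisson process with Lebesgue intensity,
\begin{equation}\label{poin}
\int\big(\E[F(\eta+x)-F(\eta)]\big)^2dx\le\Var F\le\E\sum_{x\in\eta}\big(F(\eta)-F(\eta-x)\big)^2 .
\end{equation}
We also use a theorem of Boucheron, Lugosi and Massart \cite{BLM}. Given finitely many independent random variables and a property inherited by subfamilies, let $X$ be the largest size of a subfamily with the property. Then $\log\E e^{\lambda(X-\E X)}\le(e^\lambda-1-\lambda)\E X$ for all real $\lambda$. Consequently
\begin{equation}\label{mom}
\|X-\E X\|_q\le C_q\sqrt{1+\E X}\qquad(q\ge1).
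\end{equation}
This applies to $f(A)$, on approximating the Poisson number of chords by a binomial one.

\begin{lemma}\label{growth}
The limit $\beta=\lim_{t\to\infty}\mu(t)/t=\sup_t\mu(t)/t$ exists, and $0<\beta\le2.63$. Moreover, for $A'\subset A$,
\begin{equation}\label{lip}
\E|f(A)-f(A')|\le2\beta|A\setminus A'| .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{slide}) and (\ref{super}) the increasing function $\mu$ is superadditive. This gives the limit and its positivity.

There are at most $4^r$ noncrossing pairings of $2r$ ordered points. Regard $(0,t]$ as a circle. A noncrossing set of $r$ chords cuts the disc into $r+1$ faces, which meet the circle in sets of lengths $l_0,\dots,l_r$ with sum $t$. If the set is optimal, no other chord has both ends on one face. This excludes a region of area $\sum l_k^2/2\ge t^2/(2r+2)$. The Mecke formula gives
$$
\PP\big(f((0,t])=r\big)\le\frac{4^rt^{2r}}{(2r)!}\,e^{-t^2/(2r+2)}\le\Big(\frac{et}{r}\Big)^{2r}e^{-t^2/(2r+2)}.
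$$
For $r=xt$ the exponential rate is $2x(1-\log x)-1/(2x)$. This is less than $-0.01$ for all $x\ge2.63$, so $\beta\le2.63$.

Finally, retain each chord independently with probability $p$. Considering the retained part of an optimal set and rescaling, we get $\mu(t\sqrt p)\ge p\mu(t)$. With $\sqrt p=1-s/t$ this yields $\mu(t)-\mu(t-s)\le2s\mu(t)/t\le2\beta s$. By (\ref{slide}) this is (\ref{lip}).
\end{proof}

The next lemma says that the ends of a noncrossing set cannot be concentrated on a small part of the line.

\begin{lemma}\label{crowd}
Let $R\ge1$, and let $\gamma\subset\eta$ be any random noncrossing set of chords inside $(0,NR]$. Let $n_j$ be the number of ends of $\gamma$ in $((j-1)R,jR]$. Then for $\lambda\ge2$
$$
\sum_{j=1}^N\E\big[n_j\1_{n_j>\lambda R}\big]\le\frac{CNR}{\log\lambda}.
$$
\end{lemma}

\begin{proof}
The expected number of noncrossing sets with prescribed values of the $n_j$ is at most $\prod_j(2R)^{n_j}/n_j!$. Put $w(k)=\max(1,k/R)^{k/2}$. For $k\le16e^2R$ we have $w(k)\le(4e)^k$. For larger $k$ we have $(2R)^kw(k)/k!\le2^{-k}$. Hence $\E\prod_jw(n_j)\le(e^{8eR}+2)^N$. By Jensen's inequality $\sum_j\E\log w(n_j)\le CNR$, and the claim follows.
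\end{proof}

\subsection{A bound on the mean}

Put $g(t)=\beta t-\mu(t)$. This function is continuous and subadditive, with $0\le g(t)\le\beta t$ and $g(t)=o(t)$. We control it through
$$
d(t)=\max\Big\{0,\ t\min_{t/3\le s\le3t/4}\frac{g(s)}s-g(t)\Big\}.
$$

\begin{lemma}\label{dg}
Let $1/2\le p\le3/4$ and $t_0\ge1$. If $d(t)\le Dt^p$ for all $t\ge t_0$, then $g(t)\le CDt^p+2\beta t_0$ for all $t$.
\end{lemma}

\begin{proof}
Fix $r\ge t_0$ and $\varepsilon>0$, and take $t_1>r$ with $g(t_1)/t_1\le\varepsilon$. As long as $t_k>r$, choose $t_{k+1}\in[t_k/3,3t_k/4]$ with
$$
g(t_{k+1})/t_{k+1}\le g(t_k)/t_k+Dt_k^{p-1}.
$$
We arrive at some $s\le r$ with $g(s)/s\le\varepsilon+CDr^{p-1}$. Let $G(r)=\sup_{u\le r}g(u)$. Cut a length $u\le2r$ into pieces of length $s$ and a remainder. Subadditivity then gives $G(2r)\le CDr^p+G(r)$, since $\varepsilon$ is arbitrary. Iterate this, and use $G(2t_0)\le2\beta t_0$.
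\end{proof}

Let $K\ge24$ be an integer, and divide $I=(0,t]$ into $K$ equal \emph{cells} of length $h=t/K$. Define
\begin{equation}\label{eK}
e_K(t)=\E\max\big|\bar f(J^+)+\bar f(I\setminus J^-)-\bar f(I)\big| .
\end{equation}
The maximum is over pairs of intervals $J^-\subset J^+\subset I$ which are unions of cells and differ by at most two cells. There are at most $CK^2$ such pairs. By (\ref{mom}),
\begin{equation}\label{eKb}
e_K(t)\le C_qK^{2/q}\sqrt t\qquad(t\ge1,\ q\ge1).
\end{equation}

\begin{lemma}\label{split}
For $t\ge1$,
$$
d(t)\le e_K(t)+CK^{-1/4}\sqrt t+C+8\sum_{k\ge0:\ 2^{-k}h\ge1}g(2^{-k}h).
$$
\end{lemma}

\begin{proof}
Let $\gamma$ be an optimal set for $I$. We first find an interval $J$ with $t/3\le|J|\le2t/3$ such that no chord of $\gamma$ has exactly one end in $J$. Let $(a,b)$ be the shortest chord of $\gamma$ of length at least $t/3$. If there is none, take $(a,b)=(0,t)$. If $b-a\le2t/3$, take $J=[a,b]$. Otherwise consider the chords of $\gamma$ strictly between $a$ and $b$, all of which are shorter than $t/3$. Let $c$ be the right end of the outermost one that covers $a+t/3$, or $c=a+t/3$ if none does. Then $J=(a,c]$ has the required property. In both cases $f(I)=f(J)+f(I\setminus J)$.

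Put $Z(A)=\beta|A|-f(A)=g(|A|)-\bar f(A)$. Let $Z^*$ be the supremum of $Z$ over all intervals contained in a single cell. Let $J^+$ be the union of the cells meeting $J$, and $J^-$ the union of those contained in $J$. By (\ref{super}),
$$
Z(I)=Z(J)+Z(I\setminus J)\ge Z(J^+)+Z(I\setminus J^-)-4Z^* .
$$
The lengths of $J^+$ and $I\setminus J^-$ lie in $[t/3,3t/4]$, and their sum is at least $t$. Taking expectations, we obtain $d(t)\le e_K(t)+4\E Z^*$.

An interval in a cell is a disjoint union of at most two dyadic subintervals of the cell of each length $2^{-k}h\ge1$, together with at most two intervals of total length at most $4$. There are $K2^k$ dyadic intervals of length $2^{-k}h$ in $I$. By (\ref{mom}) with $q=4$, the maximum of $\max(Z,0)$ over them has mean at most
$$
g(2^{-k}h)+C(K2^k)^{1/4}(2^{-k}h)^{1/2}.
$$
Using (\ref{super}) and summing over $k$ completes the proof.
\end{proof}

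\begin{prop}\label{root}
We have $g(t)\le C\sqrt t$ for all $t\ge1$.
\end{prop}

\begin{proof}
Let $1/2<p\le3/4$ and $\Gamma_p=\sup_{t\ge1}g(t)/t^p$. Take $K=24\lceil t\rceil$ in Lemma \ref{split}, so that the sum is empty, and take $q$ large in (\ref{eKb}). This gives $d(t)\le C_pt^p$. Hence $\Gamma_p<\infty$ by Lemma \ref{dg}.

Now keep $K$ fixed. Lemma \ref{split} gives $d(t)\le(C_K+CK^{-1/2}\Gamma_p)t^p$ for $t\ge1$. By Lemma \ref{dg}, $\Gamma_p\le C_K+CK^{-1/2}\Gamma_p$, with constants independent of $p$. Choosing $K$ large bounds $\Gamma_p$ uniformly in $p$, and we let $p\downarrow1/2$.
\end{proof}

\section{Reduction to Independent Summands}

\subsection{A linear majorant}

Let $T_i$ minimize $\mu(t)-(\beta+1/i)t$ over $0\le t\le i^2$. The minimum is at most $-i$, so $T_i\to\infty$. By minimality,
\begin{equation}\label{Ti}
\mu(T_i)-\mu(T_i-s)\le(\beta+1/i)s\qquad(0\le s\le T_i).
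\end{equation}
Write $T=T_i$ and $\Lambda=(0,T]$. For an interval $A\subset\Lambda$ define
$$
U(A)=\E\big[f(\Lambda)\mid\text{the chords inside }A\big]-\mu(T).
$$
We regard $U(A)$ as the function of the chords inside $A$ obtained by integrating out all other chords. Adding a chord raises it by an amount in $[0,1]$. Cyclic rotations of $\Lambda$ preserve crossings and the law of the chords. So, up to translation, this function depends only on $|A|$ and $i$.

The variable $U(A)$ is centred. For $x\in\eta$ inside $A$, the decrease of $U(A)$ on removing $x$ is the conditional probability that $x$ is pivotal for $\Lambda$. At most $f(A)$ chords inside $A$ are pivotal, so (\ref{poin}) gives $\Var U(A)\le\beta|A|$. If $A$ is divided into subintervals $B$, the $U(B)$ are independent, and each is a conditional expectation of $U(A)$. Therefore
\begin{equation}\label{orth}
\E\Big(U(A)-\sum_BU(B)\Big)^2=\Var U(A)-\sum_B\Var U(B).
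\end{equation}

From now on $i$ runs through a subsequence along which, for every integer $l\ge1$, the variable $U((0,l])$ converges weakly in $L^2$ and its variance converges to a limit $V(l)$. By (\ref{orth}), $V$ is superadditive, and $V(l)\le\beta l$. Thus
$$
\varepsilon_L:=\sup_l\frac{V(l)}l-\frac{V(L)}L\to0\qquad(L\to\infty).
$$

Let $L$ and $M$ be positive integers and $I=(0,M]$. Cut $I$ at the multiples of $L$ into \emph{superblocks} $B$, the last of which may be shorter than $L$. Put
$$
S=\sum_BU(B),\qquad \rho=U(I)-S .
$$

\begin{lemma}\label{major}
If $i\ge M$ and $T\ge M$, then for every configuration of chords inside $I$
\begin{equation}\label{maj}
f(I)\le\beta M+1+S+\rho .
\end{equation}
Furthermore $\lim_{i\to\infty}\E\rho^2\le\varepsilon_LM+\beta L$.
\end{lemma}

\begin{proof}
By (\ref{super}) and (\ref{slide}), $U(I)\ge f(I)+\mu(T-M)-\mu(T)$. Together with (\ref{Ti}) this gives (\ref{maj}). By (\ref{orth}), the limit of $\E\rho^2$ is at most $V(M)-\lfloor M/L\rfloor V(L)$, which gives the second claim.
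\end{proof}

\subsection{Comparison of pinching energies}

Let $R\ge256$ be an integer. Call $M$ \emph{regular} if it is a positive multiple of $R$ and
\begin{equation}\label{reg}
\mu(M)-\mu(M-R)\ge\beta R-1 .
\end{equation}
Suppose that $k$ consecutive multiples of $R$ are not regular. Summing and using superadditivity gives $\mu(kR)<\beta kR-k$. By Proposition \ref{root} this forces $k\le CR$. Hence
\begin{equation}\label{dense}
\text{every interval }[t,t+CR^2]\text{ with }t\ge0\text{ contains a regular }M.
\end{equation}

Let $M=NR$ be regular, and let $L$ be a multiple of $R$. Divide $I$ into \emph{blocks} $J_j=((j-1)R,jR]$, $1\le j\le N$. Let $\F_j$ be generated by the chords of $\eta$ inside $(0,jR]$. Put
$$
Y=S-f(I),\qquad \Delta_j=\E[Y\mid\F_j]-\E[Y\mid\F_{j-1}].
$$
The corresponding increments of $f(I)$ alone are of order at most $\sqrt R$ on average. We show that those of $Y$ are bounded in mean, uniformly in $R$.

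\begin{prop}\label{key}
For each $R$ there is a multiple $L$ of $R$ with the following property. For every sufficiently large regular $M$, and for all $i$ sufficiently large depending on $M$,
$$
\sum_{j=1}^N\E|\Delta_j|\le CN .
$$
\end{prop}

\begin{proof}
\emph{Step 1: pinching energies.} Consider a block $J=J_j$, and let $B$ be the superblock containing it. Take a configuration that agrees with $\eta$ inside $B$, and whose other chords come from an independent Poisson process. Let $\tilde f$ denote $f$ computed in this configuration, so that $U(B)=\E[\tilde f(\Lambda)\mid\eta]-\mu(T)$. Define
$$
\Pi_j=f(I)-f(J)-f(I\setminus J),\qquad
\tilde\Pi_j=\tilde f(\Lambda)-f(J)-\tilde f(\Lambda\setminus J),
$$
and $X_j=\Pi_j-\tilde\Pi_j$. The variable $Y+\E[X_j\mid\eta]$ does not depend on the chords with right end in $J$. Hence
\begin{equation}\label{DX}
\E|\Delta_j|\le2\,\E\big|\E[X_j\mid\F_j]\big| .
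\end{equation}
By (\ref{slide}), (\ref{reg}) and (\ref{Ti}),
\begin{equation}\label{meanX}
\E X_j=\mu(M)-\mu(M-R)-\mu(T)+\mu(T-R)\ge-2 .
\end{equation}
It will therefore be enough to bound the positive part of $\E[X_j\mid\F_j]$.

The energy $\Pi_j$ is at most the number of ends in $J_j$ of an optimal set for $I$. By Lemma \ref{crowd} we can fix an integer $m$, depending only on $R$, such that
\begin{equation}\label{tail}
\sum_j\E(\Pi_j-m)_+\le N .
\end{equation}

\emph{Step 2: thinning of bundles.} For $J=J_j=(a,b]$ put $J^\circ=(a+1,b-1]$, and introduce the boxes
$$
Q_k=\Big(a+\frac{k-1}m,a+\frac km\Big]\times\Big(b-\frac km,b-\frac{k-1}m\Big],\qquad1\le k\le m .
$$
Chords from different boxes are nested, and all of them surround $J^\circ$. Let $\nu_j$ be the number of chords in the boxes, so that $\E\nu_j=1/m\le1$. For $0\le k\le m$, let $E_{j,k}$ be the event that each of $Q_1,\dots,Q_k$ contains exactly one chord and the other boxes are empty. Its probability is $p_k=m^{-2k}e^{-1/m}\ge p_m$.

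Let $\G_j$ be generated by the chords inside $(0,jR]$ other than those in the boxes of $J_j$. Put
$$
W_j=\E[X_j\mid\G_j],\qquad\psi_j=\1_{W_j>0},\qquad\theta=R/\sqrt M .
$$
Then $N\theta=\sqrt M$ and $N\theta^2=R$. We take $M$ so large that $\theta\le p_m/2$.

Construct $\eta'$ from $\eta$ as follows, using independent coins for different $j$. If $E_{j,k}$ occurs for some $k\ge1$, delete the chord in $Q_k$ with probability $\theta\psi_j/p_k$. We will evaluate (\ref{maj}) at $\eta'$ and take expectations. The next three steps treat the terms $\rho$, $f(I)$ and $S$.

\emph{Step 3: the term $\rho$.} The thinning in block $j$ moves probability $\theta\psi_j$ from $E_{j,k}$ to $E_{j,k-1}$, for each $k\ge1$. Its net effect is to move this probability from $E_{j,m}$ to $E_{j,0}$. Let $\mathcal H_j$ be generated by $\F_j$ and the first $j$ coins. Given $\mathcal H_{j-1}$, the chords of $\eta'$ inside $I$ with right end in $J_j$ have density
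$$
D_j=1+\theta\psi_j\Big(\frac{\1_{E_{j,0}}(\eta')}{p_0}-\frac{\1_{E_{j,m}}(\eta')}{p_m}\Big)\ge\frac12
$$
with respect to the Poisson law. Define a probability measure by $d\mathbb Q=\prod_jD_j^{-1}\,d\PP$. Under $\mathbb Q$ these chords have the Poisson law given $\mathcal H_{j-1}$. So $\eta'$ is a Poisson process inside $I$, and $\E_{\mathbb Q}[D_j^2\mid\mathcal H_{j-1}]\le1+2\theta^2/p_m$. By the Cauchy--Schwarz inequality,
$$
\E|\rho(\eta')|=\E_{\mathbb Q}\Big[|\rho(\eta')|\prod_jD_j\Big]\le e^{R/p_m}\,(\E\rho^2)^{1/2}.
$$
We now choose $L$, a multiple of $R$, such that $\varepsilon_Le^{2R/p_m}\le1/2$. For large $M$ and then large $i$, Lemma \ref{major} gives
\begin{equation}\label{s3}
\E|\rho(\eta')|\le\sqrt M .
\end{equation}

\emph{Step 4: the term $f(I)$.} Let $\gamma$ be an optimal set for $I$ in $\eta$. The thinning lowers $f(I)$ by at most the number of deleted chords that belong to $\gamma$. Fix $j$, and write $f^\circ$ for $f$ computed after all chords in the boxes of $J=J_j$ have been removed. Put
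$$
\Pi'_j=f^\circ(I)-f^\circ(J)-f^\circ(I\setminus J^\circ).
$$
Suppose that $E_{j,k}$ occurs and that $\gamma$ contains the chord in $Q_k$. Every chord of $\gamma$ that is not in the boxes then lies inside $J$ or inside $I\setminus J^\circ$. Thus
$$
f^\circ(I)\le|\gamma|\le k+f^\circ(J)+f^\circ(I\setminus J^\circ),
$$
that is, $\Pi'_j\le k$. The pair $(\psi_j,\Pi'_j)$ is independent of the contents of the boxes. So the probability that a chord of $\gamma$ is deleted in block $j$ is at most
$$
\theta\sum_{k=1}^m\E\big[\psi_j\1_{\Pi'_j\le k}\big]\le\theta\,\E\big[\psi_j\big(m+1-\min(\Pi'_j,m)\big)\big].
$$
Also $\Pi'_j\ge\Pi_j-\nu_j-\big(f(I\setminus J^\circ)-f(I\setminus J)\big)$. By (\ref{lip}), the two nonnegative terms subtracted here have bounded means. Summing over $j$,
\begin{equation}\label{s4}
\E f(I)(\eta')\ge\mu(M)-\theta\sum_j\E\big[\psi_j\big(m-\min(\Pi_j,m)\big)\big]-CN\theta .
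\end{equation}

\emph{Step 5: the term $S$.} Given $\eta$, let $q_j\le\theta/p_m$ be the probability of a deletion in block $j$. Let $\delta_j\in[0,1]$ be the decrease of $U(B)$ that this deletion alone would cause, where $B\supset J_j$. The conditional probability that it takes place, and is the only deletion in $B$, is at least $q_j-L\theta^2/p_m^2$. Deletions never increase $U(B)$, and $\E S=0$. Hence
$$
\E S(\eta')\le-\sum_j\E[q_j\delta_j]+RL/p_m^2 .
$$
Deleting the chord in $Q_k$ turns the law of $\eta$ given $E_{j,k}$ into its law given $E_{j,k-1}$, and leaves $\psi_j$ unchanged. The sum over $k$ therefore telescopes:
$$
\E[q_j\delta_j]=\theta\Big(\E[\psi_j\tilde f(\Lambda)\mid E_{j,m}]-\E[\psi_j\tilde f(\Lambda)\mid E_{j,0}]\Big).
$$
On $E_{j,m}$ the whole bundle can be used, so $\tilde f(\Lambda)\ge m+f(J^\circ)+\tilde f(\Lambda\setminus J)$. On $E_{j,0}$ we have $\tilde f(\Lambda)=\tilde f^\circ(\Lambda)$, where the superscript again denotes removal of the chords in the boxes. Both right hand sides, and $\psi_j$, are independent of the contents of the boxes. Since $\tilde f^\circ(\Lambda)\le\tilde f(\Lambda)$, we obtain
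$$
\E[q_j\delta_j]\ge\theta\,\E\big[\psi_j(m-\tilde\Pi_j)\big]-\theta\,\E\big[f(J)-f(J^\circ)\big].
$$
By (\ref{lip}) it follows that
\begin{equation}\label{s5}
\E S(\eta')\le-\theta\sum_j\E\big[\psi_j(m-\tilde\Pi_j)\big]+CN\theta+RL/p_m^2 .
\end{equation}

\emph{Step 6: conclusion.} Substitute (\ref{s3}), (\ref{s4}) and (\ref{s5}) in (\ref{maj}). The terms $\theta m\,\E\psi_j$ cancel, leaving
$$
\theta\sum_j\E\big[\psi_j\big(\min(\Pi_j,m)-\tilde\Pi_j\big)\big]\le g(M)+1+\sqrt M+CN\theta+RL/p_m^2 .
$$
Recall that $N\theta=\sqrt M$. By Proposition \ref{root}, the right hand side is at most $CN\theta$ once $M$ is large. With (\ref{tail}) this gives
$$
\sum_j\E(W_j)_+=\sum_j\E[\psi_jX_j]\le CN .
$$
Since $|W_j|=2(W_j)_+-W_j$, (\ref{meanX}) now shows that $\sum_j\E|W_j|\le CN$.

Finally, $X_j=f(I)-\tilde f(\Lambda)-f(I\setminus J)+\tilde f(\Lambda\setminus J)$ changes by at most $\nu_j$ when the boxes of $J_j$ are emptied. The variable so obtained has the same conditional expectation given $\F_j$ as given $\G_j$. Hence $\E|\E[X_j\mid\F_j]-W_j|\le2$, and the result follows from (\ref{DX}).
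\end{proof}

\subsection{The variance of the remainder}

Proposition \ref{key} bounds first moments. To pass to the variance we need to exclude rare large increments, and for this we use Lemma \ref{crowd} again.

\begin{prop}\label{var}
Under the conditions of Proposition \ref{key}, $\Var Y\le CM/\log R$.
\end{prop}

\begin{proof}
Let $n_j$ be the number of ends in $J_j$ of the chords that are pivotal for $I$. Let $\tilde n_j$ be the corresponding number for $\Lambda$, in the configuration that defines $\tilde f$. Put $\lambda=R^{1/8}\ge2$ and $\tau=R^{1/4}$. By Lemma \ref{crowd},
\begin{equation}\label{ui}
\sum_j\E\big[n_j\1_{n_j>\lambda R}+\tilde n_j\1_{\tilde n_j>\lambda R}\big]\le\frac{CM}{\log R}.
\end{equation}
For $\tilde n_j$ the lemma is applied on $(0,R\lceil T/R\rceil]$. Rotation invariance shows that the number of pivotal ends has the same law in every interval of length $R$ in $\Lambda$.

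Given $\F_{j-1}$, the increment $\Delta_j$ is a centred function of the Poisson process of chords inside $I$ with right end in $J_j$. Removing such a chord lowers each of $\E[S\mid\F_j]$ and $\E[f(I)\mid\F_j]$ by an amount in $[0,1]$. Each amount is at most the conditional probability that the chord is pivotal in the corresponding configuration. So $\Delta_j$ changes by at most $1$. The sum of the absolute changes, over all such chords, is at most $\E[n_j+\tilde n_j\mid\F_j]$.

Write $\Delta_j=\max(-\tau,\min(\Delta_j,\tau))+H_j$. Then $H_j$ is a $1$-Lipschitz function of $\Delta_j$, and the removal of a chord can change it only if $|\Delta_j|>\tau-1$. Applying (\ref{poin}) to $H_j$, conditionally on $\F_{j-1}$, gives
$$
\E\Delta_j^2\le2\tau^2+2\,\E\big[(n_j+\tilde n_j)\1_{|\Delta_j|>\tau-1}\big].
$$
By Proposition \ref{key} and Markov's inequality, $\sum_j\PP(|\Delta_j|>\tau-1)\le CN/\tau$. Together with (\ref{ui}) this yields
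$$
\Var Y=\sum_j\E\Delta_j^2\le2N\tau^2+\frac{C\lambda RN}\tau+\frac{CM}{\log R}\le\frac{CM}{\log R}.\qedhere
$$
\end{proof}

\begin{prop}\label{lin}
For every $\varepsilon>0$ there are an integer $L$ and a centred, square integrable function $v$ of the chords inside an interval of length $L$ with the following property. If $v_k$ denotes the value of $v$ on $((k-1)L,kL]$, then
$$
\limsup_{t\to\infty}\frac1{\sqrt t}\,\E\Big|\bar f((0,t])-\sum_{k\le t/L}v_k\Big|\le\varepsilon .
$$
\end{prop}

\begin{proof}
Take $R$ large and $L$ as in Proposition \ref{key}. Let $v$ be the weak limit of $U((0,L])$ as $i\to\infty$. The $L^2$ norm is weakly lower semicontinuous, and an incomplete superblock contributes variance at most $\beta L$. So for large regular $M$, Proposition \ref{var} gives
$$
\Big\|\bar f((0,M])-\sum_{k\le M/L}v_k\Big\|_2\le C\sqrt{M/\log R}+\sqrt{\beta L}.
$$
For general $t$, choose a regular $M\in[t,t+CR^2]$ by (\ref{dense}). Replacing $M$ by $t$ changes the sum, and by (\ref{lip}) also $\bar f$, by an amount whose $L^1$ norm is bounded in $t$.
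\end{proof}

\section{The Limit Law}

\subsection{The limit $t\to\infty$}

\begin{prop}\label{clt}
As $t\to\infty$, $\bar f((0,t])/\sqrt t$ converges in law to a centred Gaussian variable. Its variance $\sigma^2$ satisfies $1/(6\beta)\le\sigma^2\le\beta$.
\end{prop}

\begin{proof}
The $v_k$ of Proposition \ref{lin} are independent and identically distributed. So $t^{-1/2}\sum_{k\le t/L}v_k$ converges to a Gaussian law $N(0,\sigma_\varepsilon^2)$ in the $L^1$ Wasserstein metric. The law of $\bar f((0,t])/\sqrt t$ is thus asymptotically within $\varepsilon$ of $N(0,\sigma_\varepsilon^2)$. It follows that $\sigma_\varepsilon$ has a limit $\sigma$ as $\varepsilon\to0$, and that the stated convergence holds. By (\ref{mom}), $\Var f((0,t])/t\to\sigma^2$.

The upper bound in (\ref{poin}) gives $\Var f((0,t])\le\mu(t)\le\beta t$. For the lower bound, let $I=(0,t]$. Adding the chord $(a,b)$ raises $f(I)$ whenever $f(I)=f(I\setminus[a,b])$. By (\ref{lip}) this has probability at least $1-2\beta(b-a)$. Hence (\ref{poin}) gives
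$$
\sigma^2\ge\int_0^{1/(2\beta)}(1-2\beta s)^2\,ds=\frac1{6\beta}.\qedhere
$$
\end{proof}

It remains to replace the mean by $\beta t$. For this we return to Lemma \ref{split}, where the three terms in (\ref{eK}) are now seen to cancel almost entirely.

\begin{prop}\label{small}
We have $g(t)=o(\sqrt t)$ as $t\to\infty$.
\end{prop}

\begin{proof}
Fix the number $K$ of cells, and let $A$ be a union of cells. We claim that
\begin{equation}\label{add}
\E\Big|\bar f(A)-\sum_{\text{cells }J\subset A}\bar f(J)\Big|=o(\sqrt t).
\end{equation}
Take $L$ and $v$ from Proposition \ref{lin}, and shorten each cell to the length $L\lfloor h/L\rfloor$. By (\ref{lip}) this changes each term by a bounded amount in $L^1$. Apply Proposition \ref{lin} to each shortened cell. Apply it also to their union, after sliding them together. The sums of values of $v$ cancel, so the left hand side of (\ref{add}) is at most $(K+1)\varepsilon\sqrt t+o(\sqrt t)$. Since $\varepsilon$ is arbitrary, the claim follows.

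Substitute (\ref{add}) in (\ref{eK}). Only the at most two cells of $J^+\setminus J^-$ survive. By (\ref{mom}) with $q=4$,
$$
e_K(t)\le2\,\E\max_{\text{cells }J}|\bar f(J)|+o(\sqrt t)\le CK^{-1/4}\sqrt t+o(\sqrt t).
$$
By Proposition \ref{root}, the sum in Lemma \ref{split} is at most $CK^{-1/2}\sqrt t$. Therefore $\limsup d(t)/\sqrt t\le CK^{-1/4}$ for every $K$, and so $d(t)=o(\sqrt t)$. Now apply Lemma \ref{dg} with $p=1/2$ and $D$ arbitrarily small.
\end{proof}

In particular, the mean pinching energy $\mu(2t)-2\mu(t)=2g(t)-g(2t)$ is $o(\sqrt t)$.

\subsection{De-Poissonization}

Put $t=\sqrt{2n}$, and take an infinite sequence of independent chords with uniform ends in $(0,t]$. The first $k$ of them form a uniformly random diagram of size $k$. This realizes all the $\alpha_k$ and $\omega_k$ on one probability space. If $P$ is an independent Poisson variable of mean $n$, the first $P$ chords have the law of $\eta$ inside $(0,t]$. In particular we may identify $\alpha_P$ with $f((0,t])$.

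\begin{lemma}\label{depo}
We have $\E|\alpha_P-\alpha_n|\le C$ and $\E|\omega_P-\omega_n|\le C$.
\end{lemma}

\begin{proof}
Let $X_k$ stand for $\alpha_k$ or $\omega_k$. It is nondecreasing in $k$. A union bound gives
$$
\PP(X_k\ge r)\le\binom kr\frac{4^r}{(2r-1)!!}\le\Big(\frac{Ck}{r^2}\Big)^r,
$$
so $\E X_k\le C\sqrt k$. For $k\le k'$, retaining a random $k$ of the $k'$ chords shows that $\E X_k\ge(k/k')\E X_{k'}$. Hence $\E|X_{k'}-X_k|\le C(k'-k)/\sqrt{k'}$. Averaging over $P$ gives $\E|X_P-X_n|\le C\,\E|P-n|/\sqrt n\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Propositions \ref{clt} and \ref{small} and Lemma \ref{depo}, $(\alpha_n-\beta\sqrt{2n})/(\sigma(2n)^{1/4})$ converges in law to a standard Gaussian variable, and $\E\alpha_n=\beta\sqrt{2n}+o(n^{1/4})$. By (\ref{mom}) applied to $\alpha_n$, each of its moments is bounded in $n$. Thus all the moments converge.

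The bounds on $\sigma$ and the upper bound on $\beta$ are in Proposition \ref{clt} and Lemma \ref{growth}. The number $\alpha_n$ is at least the size of the largest nested family, which has the law of $\omega_n$. So (\ref{TW}) gives $\PP(\alpha_n<\sqrt{2n}-n^{1/4})\to0$. Since $\sigma>0$, this is compatible with the Gaussian limit only if $\beta>1$.

For the joint law, fix $\varepsilon>0$ and take $L$ and $v$ from Proposition \ref{lin}. In the Poisson model, delete all chords inside the intervals $((k-1)L,kL]$. Let $\omega^\circ$ be the largest number of pairwise crossing chords that remain inside $(0,t]$. Then $\omega^\circ$ is independent of the $v_k$.

Chords inside different intervals of this kind do not cross. Hence $\omega_P-\omega^\circ$ is at most the largest number of chords inside one such interval. This is the maximum of $O(t)$ Poisson variables of mean at most $L^2/2$, and so is $O(\log t)$ in probability. By Lemma \ref{depo}, $(\omega_n-\omega^\circ)/n^{1/6}\to0$ in probability. On the other hand, $(\alpha_n-\beta t)/\sqrt t$ is within $\varepsilon+o(1)$ of $t^{-1/2}\sum_{k\le t/L}v_k$ in $L^1$. So the covariance of any bounded Lipschitz functions of the two rescaled variables in (\ref{joint}) is $O(\varepsilon)+o(1)$. Letting $\varepsilon\to0$ and using (\ref{TW}) proves (\ref{joint}). \qed

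\end{document}
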